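\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\BBPF}{BBPF}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\de}{d}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem A}
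\newtheorem*{thmB}{Theorem B}

\title[The Minkowski problem for nef b-divisors]{The optimal modulus of continuity in the Minkowski problem for nef b-divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a variety of dimension $n\ge3$ in characteristic zero, the map $\a\mapsto\a^{n-1}$ identifies big and nef b-divisor classes with big and base point free b-curve classes, by a theorem of Dang and Favre. Jonsson and Wu proved that its inverse is H\"older continuous with exponent $1/n$ for the natural metrics. We determine the modulus of continuity of the inverse: on every variety it equals $(\d\log(1/\d))^{1/(n-1)}$ for small $\d$, up to constants depending only on $n$. In particular, a uniform H\"older estimate holds for all exponents below $1/(n-1)$ and fails at the endpoint.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

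\section*{Introduction}
Consider a variety $X$ of dimension $n$, defined over an algebraically closed field $k$ of characteristic zero. As in~\cite{JW}, let $\BBPF_{n-1}(X)$ be the cone of big and nef Weil b-divisor classes on $X$, and $\BBPF_1(X)$ the cone of big and base point free Weil b-curve classes. Dang and Favre~\cite{DF} solved the algebraic Minkowski problem by showing that
\[
\BBPF_{n-1}(X)\to\BBPF_1(X),\qquad\a\mapsto\a^{n-1},
\]
is bijective. The purpose of this paper is to determine how stable the solution is.

\medskip\noindent\textbf{The modulus of continuity.}
Writing $\preceq$ for the pseudoeffective order, both cones carry the metric
\[
\de_\infty(\a,\b):=\inf\{\d\ge0\mid e^{-\d}\a\preceq\b\preceq e^\d\a\}.
\]
The map $\a\mapsto\a^{n-1}$ is Lipschitz, and its inverse has modulus of continuity
\[
\varpi_X(\d):=\sup\{\de_\infty(\a,\b)\mid\a,\b\in\BBPF_{n-1}(X),\ \de_\infty(\a^{n-1},\b^{n-1})\le\d\}.
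\]
In their study of polarized compactifications, Jonsson and Wu~\cite[Theorem~A]{JW} deduced from the Diskant inequality that $\varpi_X(\d)\le C_n\d^{1/n}$ for $\d\le1$. For surfaces the map is an isometry. Our main result settles the remaining dimensions.

\begin{thmA}
For each $n\ge3$ there is a constant $C_n\ge1$ such that
\[
C_n^{-1}\left(\d\log\frac e\d\right)^{\frac1{n-1}}\le\varpi_X(\d)\le C_n\left(\d\log\frac e\d\right)^{\frac1{n-1}}
\]
for every variety $X$ of dimension $n$ and every $\d\in(0,1]$.
\end{thmA}

Thus $\varpi_X(\d)=O(\d^\vartheta)$ as $\d\to0$ if and only if $\vartheta<1/(n-1)$. When $X$ is affine, the upper bound applies to the Monge--Amp\`ere operator $\MA\colon\bar\cE(X)\to\mathcal C_\infty(X)$ of~\cite[\S5]{JW}, which is a restriction of $\a\mapsto\a^{n-1}$. Like the estimate in~\cite{JW}, Theorem~A concerns bounds that are uniform in the classes. The pairs giving the lower bound vary with $\d$, and we make no claim about the best modulus near one fixed class.

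For toric classes the question becomes the stability of the classical Minkowski problem, with surface area measures tested against support functions. In that setting the exponent $1/n$ goes back to Hug and Schneider~\cite{HS} and to Abdallah and M\'erigot~\cite{AM}, and it was noted in~\cite{HS} that the exponent cannot exceed $1/(n-1)$. B\"or\"oczky, Machado and Ramos~\cite{BMR} have recently obtained the exponent $1/(n-1)$ for convex bodies. By Theorem~A, that estimate does not extend to general b-divisors.

\medskip\noindent\textbf{Curve classes and complete intersections.}
The upper bound rests on a structure theorem for curve classes. Fix a big and nef Cartier b-divisor class $\om$ with $\om^n=1$. For a Cartier b-curve class $\tau$, let $\|\tau\|_*$ be the supremum of $|\xi\cdot\tau|$ over all nef b-divisor classes $\xi\preceq\om$. Let $\cA$ be the set of products
\[
F\cdot\g_1\cdots\g_{n-2}
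\]
of Cartier b-divisor classes such that $\pm F\preceq\om$, and the $\g_i$ are nef with $\g_i\preceq\om$. The set $\cA$ lies in the unit ball of $\|\cdot\|_*$. We prove the following converse.

\begin{thmB}
Every Cartier b-curve class $\tau$ with $\|\tau\|_*\le1$ belongs to the $\|\cdot\|_*$-closed convex hull of $C_n\cA$, where $C_n$ depends only on $n$.
\end{thmB}

We apply this to $\tau=\a^{n-1}-\b^{n-1}$, and use Siu's inequality to replace all the classes $\g_i$ that occur by a single one. We then test $\tau$ against truncations of a divisor representing $\a-\b$. The mass of the truncation decays exponentially with the level, and this produces the logarithm. The truncation argument is in the spirit of De Giorgi's method and of Ko\l odziej's estimates~\cite{Kol}. The auxiliary Monge--Amp\`ere equations that we need are solved variationally, using the differentiability of the volume~\cite{BFJ}, as in~\cite{LX,DF}.

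\medskip\noindent\textbf{Sharpness.}
For the lower bound we use two toric structures on $\A^n$, related by a composition of $J$ H\'enon maps. A convex function with exponentially large slopes in the first structure agrees locally with a divisor of degree one in the second. This lets us rearrange a Monge--Amp\`ere measure so that the curve class moves by $O(\e^{n-1}/J)$, while the solution moves by at least a fixed multiple of $\e$. Here $\e=8^{-J}$.

\medskip\noindent\textbf{Organization.}
In~\S\ref{sec:prelim} we collect the results that we quote and prove a variational lemma. Theorem~B is proved in~\S\ref{sec:decomp}. The upper and lower bounds of Theorem~A occupy~\S\ref{sec:upper} and~\S\ref{sec:lower}, respectively.

\section{Classes and volumes}\label{sec:prelim}
From now on $n\ge3$ and $m:=n-1$. The letters $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line.

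\subsection{Conventions}\label{sec:conv}
A \emph{model} is a smooth projective variety birational to $X$. A \emph{divisor} is an $\R$-divisor on a model, and a \emph{class} is a numerical class of divisors on a model. Both are identified with their pullbacks to higher models. We write $D(E)$ for the coefficient of $D$ along a prime divisor $E$ over $X$, and $D\le D'$ if $D'-D$ is effective. Until~\S\ref{sec:lower}, maxima, minima and positive parts $D_+$ are taken coefficientwise on a specified model.

The number $\xi_1\cdots\xi_m\cdot E$ is computed on any model on which the classes $\xi_i$ are determined and $E$ appears as a prime divisor. It does not depend on this model, and it vanishes if $E$ is exceptional over a model on which the $\xi_i$ are determined.

A \emph{Weil class} $\zeta=(\zeta_Y)_Y$ is a family of classes on all models, compatible under pushforward, and $\zeta_Y$ is its \emph{trace} on $Y$. It is nef (resp.\ pseudoeffective) if all its traces are movable (resp.\ pseudoeffective). Weil classes form the algebraic dual of the space of Cartier b-curve classes, that is, of curve classes on models modulo pullback. A b-curve class is pseudoeffective (resp.\ base point free) iff it is nonnegative on nef (resp.\ pseudoeffective) classes, see~\cite[Proposition~1.16]{JW}.

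For a pseudoeffective class $L$ on $Y$, let $\sigma_E(L)$ be its asymptotic multiplicity along a prime divisor $E\subset Y$, see~\cite[Chapter~III]{Nak}. The function $\sigma_E$ is convex and homogeneous. On the big cone it is continuous, and equals the infimum of $D(E)$ over effective $D\equiv L$. The class $L$ is movable iff all $\sigma_E(L)$ vanish. In particular, the maximum of two nef divisors is movable.

If $T$ is a product of $n-2$ nef classes on $Y$, then
\begin{equation}\label{equ:pos}
D\cdot D'\cdot T\ge0
\end{equation}
whenever $D,D'$ are effective divisors on $Y$ with no common component. The same holds if $D$ is movable and $D'$ is pseudoeffective.

We freely use the Hodge index and Khovanskii--Teissier inequalities~\cite[\S1.6]{Laz}. We also use Siu's inequality~\cite[Theorem~2.2.15]{Laz}: nef classes $\xi,\xi'$ on a projective variety of dimension $r$ satisfy $\xi'\preceq r\frac{\xi'\cdot\xi^{r-1}}{\xi^r}\xi$, provided $\xi^r>0$.

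\subsection{Volumes}
Let $L$ be a big class on $Y$, and $\cZ(L)$ the set of effective $\Q$-divisors $Z$ on higher models such that $A_Z:=L-Z$ is nef. This set is nonempty and directed downwards. We call the $A_Z$ the \emph{Fujita approximations} of $L$. The following facts are from~\cite[\S\S2--4]{BFJ}; all limits are taken along $\cZ(L)$.
\begin{itemize}
\item[(V1)] We have $A_Z^n\to\vol(L)$ and $Z\cdot A_Z^m\to0$, and $Z(E)\to\sigma_E(L)$ for each prime divisor $E\subset Y$. The pushforward of $A_Z^m$ to $Y$ converges to a curve class $\langle L^m\rangle$.
\item[(V2)] On the big cone, $\vol^{1/n}$ is concave, and $\vol$ is of class $C^1$ with differential $n\langle L^m\rangle$ at $L$.
\item[(V3)] Let $E\subset Y$ be a prime divisor. If $L\equiv A+Z$ with $A$ nef, $Z\ge0$ and $Z(E)=0$, then $A^m\cdot E\le\langle L^m\rangle\cdot E$. If $\langle L^m\rangle\cdot E>0$, then $Z(E)=0$ eventually along $\cZ(L)$, and $A_Z^m\cdot E\to\langle L^m\rangle\cdot E$.
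\end{itemize}

We also need the following results on the metric $\de_\infty$. They are~\cite[Theorem~C]{DF} and~\cite[Lemma~1.21, Proposition~1.23, Corollary~1.24, Theorem~1.32]{JW}.

\begin{thm}\label{thm:known}
\begin{itemize}
\item[(i)] The map $\a\mapsto\a^m$ is an $m$-Lipschitz bijection from $\BBPF_{n-1}(X)$ onto $\BBPF_1(X)$, and $\varpi_X(\d)\le C\d^{1/n}$ for $\d\le1$.
\item[(ii)] Big and nef classes on models are dense in $(\BBPF_{n-1}(X),\de_\infty)$.
\item[(iii)] If $|\log\a^n|$, $|\log\b^n|$ and $\log(\a\cdot\b^m)$ are at most $\e\le1$, then $\de_\infty(\a,\b)\le C\e^{1/n}$.
\end{itemize}
\end{thm}

\subsection{Splittings}
Fix a big and nef class $\om$ with $\om^n=1$. Until~\S\ref{sec:lower} we only consider models on which $\om$ is determined. For a Weil class $\zeta$, set
\[
\|\zeta\|:=\inf\{s>0\mid\pm\zeta\preceq s\om\}.
\]

\begin{defi}
A \emph{splitting} is a pair $(A,h)$ consisting of a nef class $A$ and an effective divisor $h$ such that $A+h\equiv\om$.
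\end{defi}

Splittings form a convex set. The first part of the next lemma is modeled on the variational treatment of the logarithmic Minkowski problem~\cite{BLYZ}.

\begin{lem}\label{lem:select}
\begin{itemize}
\item[(i)] Given distinct prime divisors $E_1,\dots,E_r$ over $X$ and a probability vector $w\in\R^r$, there is a splitting $(A,h)$ with $h(E_i)(A^m\cdot E_i)\ge2^{-n-1}w_i$ for all $i$.
\item[(ii)] Given a class $u$, there is a splitting $(A,h)$ with $|u\cdot A^m|\ge8^{-n}\|u\|$.
\end{itemize}
\end{lem}
\begin{proof}
In~(i) we may assume that all $w_i$ are positive and that the $E_i$ lie on one model. Maximize $\vol(\om-x)\prod_ix_i^{nw_i}$ over the compact set of effective divisors $x=\sum x_iE_i$ with $x\preceq\om$. At a maximum, $L:=\om-x$ is big and all $x_i$ are positive, so (V2) gives
\[
x_i\langle L^m\rangle\cdot E_i=w_i\vol(L).
\]
Summing over $i$ and using the Khovanskii--Teissier inequality, we get
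\[
2\vol(L)=\om\cdot\langle L^m\rangle\ge\vol(L)^{m/n}.
\]
Hence $\vol(L)\ge2^{-n}$. By (V3) we can take $(A,h)=(A_Z,x+Z)$ for some $Z\in\cZ(L)$.

In~(ii) we may assume that $d:=\|u\|>0$ and, after changing the sign of $u$, that $d\om-u$ is not big. Maximize $s^n\vol(\om-su)$ over $s\in[0,1/d]$, and put $L:=\om-su\preceq2\om$ at the maximum. Then $su\cdot\langle L^m\rangle=\vol(L)$, so $\vol(L)\ge2^{-n}$ as before. Some Fujita approximation therefore satisfies $u\cdot A_Z^m\ge2^{-n-1}d$. Take $A:=A_Z/4$. The class $\om-A$ is big, so it is represented by an effective divisor $h$.
\end{proof}

We combine Lemma~\ref{lem:select}~(i) with the following case of von Neumann's minimax theorem.

\begin{lem}\label{lem:minimax}
Let $\mathcal S$ be a family of subsets of $\{1,\dots,r\}$. Suppose that every probability vector on $\{1,\dots,r\}$ gives mass at least $1/2$ to some $S\in\mathcal S$. Then there is a probability vector $(p_S)_{S\in\mathcal S}$ such that $\sum_{S\ni i}p_S\ge1/2$ for all $i$.
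\end{lem}

\section{Decomposition of curve classes}\label{sec:decomp}
In this section we prove Theorem~B by duality, and derive from it the estimate needed in~\S\ref{sec:upper}.

\subsection{Differences of nef classes}
Let $\cK$ be the set of nef Weil classes $\xi\preceq\om$, so that $\|\tau\|_*=\sup_{\xi\in\cK}|\xi\cdot\tau|$. By (V1), any movable class $M\preceq\om$ on a model $Y$ is a limit of traces of nef classes $A\preceq\om$ on higher models. If $\tau$ is determined on $Y$, we may therefore compute $\|\tau\|_*$ using either these $M$ or these $A$.

The set $\cK$ is convex, weakly compact, and contains $0$. By the bipolar theorem, every $\|\cdot\|_*$-continuous linear form on Cartier b-curve classes belongs to
\[
\cD:=\bigcup_{s>0}s(\cK-\cK).
\]
Each $\zeta\in\cD$ is a difference of big and nef Weil classes. By Theorem~\ref{thm:known}~(ii), there is thus a constant $M_\zeta\ge1$ such that for every $\theta>0$ we can find a class $\zeta'$ on some model with
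\begin{equation}\label{equ:approx}
\|\zeta-\zeta'\|\le\theta,\qquad\zeta'=\xi_1-\xi_2,\qquad\xi_i\text{ nef},\quad\xi_i\preceq M_\zeta\om.
\end{equation}
Set
\[
[\zeta]:=\sup_{\tau\in\cA}|\zeta\cdot\tau|.
\]
Clearly $[\om]\le1$. Applying Lemma~\ref{lem:select}~(ii) to $\zeta'$ and letting $\theta\to0$, we obtain
\begin{equation}\label{equ:normbd}
\|\zeta\|\le8^n[\zeta].
\end{equation}

The next lemma says that adding $\zeta$ to a nef class creates few divisorial base components when $[\zeta]$ is small.

\begin{lem}\label{lem:contact}
Let $0<\e'\le\e\le1$, and let $\zeta\in\cD$ satisfy $\e'\om\preceq\zeta\preceq\e\om$ and $[\zeta]\le\e$. Let $(A,h)$ be a splitting determined on $Y$, and $B$ the set of components $E\subset Y$ of $h$ such that $\sigma_E(A+\zeta_Y)>0$. Then
\[
\sum_{E\in B}h(E)(A^m\cdot E)\le C\e.
\]
\end{lem}
\begin{proof}
Fix $\la\ge1$ so large that $\la\sigma_E(A+\zeta_Y)>h(E)$ for all $E\in B$. Take $\zeta'$ as in~\eqref{equ:approx}, with $\theta<\e'$ so small that these inequalities also hold for $A+\zeta'_Y$. The class $\zeta'$ is big, and $\cZ(\zeta')\subset\cZ(A+\zeta')$. By (V1) we can therefore write
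\[
A+\zeta'\equiv A'+Z,\qquad A'\text{ nef},\quad Z\ge0,\quad Z\preceq\zeta'\preceq2\e\om,\quad Z\cdot A'^m\le\theta.
\]
Note that $A'\preceq3\om$. As $A'_Y$ is movable, we have $Z(E)\ge\sigma_E(A+\zeta'_Y)$, and so $\la Z(E)\ge h(E)$ for $E\in B$.

Pass to a model on which all these objects, including $\xi_1$ and $\xi_2$, are determined, and set
\[
F:=\min\{h,\la Z\},\qquad\Gamma:=\sum_{j=0}^{n-2}A^j\cdot A'^{\,n-2-j}.
\]
Then $\|F\|\le1$, and $A^m-A'^m=(Z-\zeta')\cdot\Gamma$. Hence
\begin{equation}\label{equ:contact}
\sum_{E\in B}h(E)(A^m\cdot E)\le F\cdot A^m=F\cdot A'^m+F\cdot Z\cdot\Gamma-\zeta'\cdot F\cdot\Gamma.
\end{equation}
The first term on the right is at most $\la\theta$.

For the second term, apply~\eqref{equ:pos} to $\la Z-F$ and $h-F$. This gives
\[
F\cdot Z\cdot\Gamma\le Z\cdot h\cdot\Gamma+\la^{-1}(F^2\cdot\Gamma-F\cdot h\cdot\Gamma).
\]
Since $h\equiv\om-A$, we have $Z\cdot h\cdot\Gamma\le Z\cdot\om\cdot\Gamma\le C\e$ and $-F\cdot h\cdot\Gamma\le F\cdot A\cdot\Gamma\le C$. The Hodge index inequality and $\|F\|\le1$ give $F^2\cdot\Gamma\le\om^2\cdot\Gamma\le C$. So the second term is at most $C\e+C/\la$.

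For the third term, we have $|\zeta\cdot F\cdot\Gamma|\le C[\zeta]\le C\e$, and it remains to compare $\zeta$ with $\zeta'$. Let $P$ be a divisor in the nef class $\om+\la(A+\xi_1)$. Both
\[
P-h\equiv A+\la(A+\xi_1)\quad\text{and}\quad P-\la Z\equiv\om+\la(A'+\xi_2)
\]
are nef, so their maximum $P-F$ is movable. By~\eqref{equ:pos}, the curve classes $P\cdot\Gamma$ and $(P-F)\cdot\Gamma$ are nonnegative on pseudoeffective classes. Their degrees with respect to $\om$ are at most $C\la M_\zeta$, and their difference is $F\cdot\Gamma$. Thus $|(\zeta-\zeta')\cdot F\cdot\Gamma|\le C\la M_\zeta\theta$.

The left side of~\eqref{equ:contact} is therefore at most $C(\e+\la^{-1}+\la M_\zeta\theta)$. Let $\theta\to0$, and then $\la\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By the Hahn--Banach theorem, it suffices to prove that $|\zeta\cdot\tau|\le C[\zeta]$ for all $\zeta\in\cD$. By homogeneity, this amounts to $|\zeta\cdot\tau|\le C$ when $[\zeta]\le c$, for a small constant $c$ of our choice. Adding $2\cdot8^nc\,\om$ to $\zeta$ and using~\eqref{equ:normbd}, we may assume that $\zeta$ satisfies the hypotheses of Lemma~\ref{lem:contact}, with $\e=3\cdot8^nc$.

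Let $Y$ be a model on which $\tau$ is determined. The big class $\zeta_Y$ is represented by an effective divisor, with components $E_1,\dots,E_r$. Given a probability vector $w$, choose a splitting $(A,h)$ as in Lemma~\ref{lem:select}~(i), determined on a model $Y'$ dominating $Y$. If $c$ is small, Lemma~\ref{lem:contact} shows that the indices $i$ with $\sigma_{E_i}(A+\zeta_{Y'})>0$ have $w$-mass at most $1/2$. For the other indices, pushing forward gives $\sigma_{E_i}(A_Y+\zeta_Y)=0$.

By Lemma~\ref{lem:minimax}, there are movable classes $M_S\preceq\om$ on $Y$ and a probability vector $(p_S)$ such that, for each $i$, the $S$ with $\sigma_{E_i}(M_S+\zeta_Y)=0$ have mass at least $1/2$. Set $M:=\sum p_SM_S$. By convexity, $\sigma_{E_i}(M+\frac12\zeta_Y)=0$ for all $i$. The same holds for every other prime divisor on $Y$, since $M$ is movable and $\zeta_Y$ has an effective representative supported on the $E_i$. So $M$ and $M+\frac12\zeta_Y$ are both movable and bounded by $2\om$. This gives $|\zeta\cdot\tau|\le8\|\tau\|_*\le8$.
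\end{proof}

\subsection{Domination by a single splitting}

\begin{prop}\label{prop:dom}
Let $\d,\eta>0$, and let $\tau$ be a Cartier b-curve class with $\|\tau\|_*\le\d$. There is a splitting $(A,h)$ with the following property. If $Y$ is a sufficiently high model, and $D$ is any divisor on $Y$ such that $D+2\om$ is nef and $\|D_+\|\le1$, then
\[
-D_+\cdot\tau\le C\d\sum_{E\subset Y,\ D(E)>0}h(E)(\om\cdot A^{n-2}\cdot E)+C\d\|D_+\|+\eta.
\]
\end{prop}
\begin{proof}
If $\|F\|\le1$, then $F+2\om$ is big, and so has an effective representative. Theorem~B therefore yields a finite decomposition
\[
\tau=\sum_lF_l\cdot T_l-2\sum_ls_l\,\om\cdot T_l+\rho
\]
on some model $Y_1$. Here each $T_l$ is a product of $n-2$ nef classes $\preceq\om$, each $F_l$ is an effective divisor with $\|F_l\|\le3s_l$, and we have $\sum s_l\le C\d$ and $\|\rho\|_*\le\eta/5$. Let $E_1,\dots,E_r\subset Y_1$ be the components of the $F_l$, and put
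\[
\nu_i:=\sum_lF_l(E_i)(\om\cdot T_l\cdot E_i).
\]
We claim that some splitting satisfies
\begin{equation}\label{equ:dom}
\nu_i\le C\d\,h(E_i)(\om\cdot A^{n-2}\cdot E_i)
\end{equation}
for all $i$.

Given a probability vector $w$, take $(A,h)$ as in Lemma~\ref{lem:select}~(i), and set
\[
q_i:=\sum_lF_l(E_i)(A\cdot T_l\cdot E_i)\ge0.
\]
Then $\sum_iq_i\le\sum_lA\cdot T_l\cdot F_l\le C\d$. So the indices with $w_i>0$ and $q_i\le2C\d w_i$ have $w$-mass at least $1/2$. For such an index, Siu's inequality on $E_i$ gives
\[
\nu_i\le m\,\frac{\om\cdot A^{n-2}\cdot E_i}{A^m\cdot E_i}\,q_i\le m2^{n+1}\,\frac{q_i}{w_i}\,h(E_i)(\om\cdot A^{n-2}\cdot E_i),
\]
which is~\eqref{equ:dom}. By the Khovanskii--Teissier inequalities on $E_i$, the function $A\mapsto(\om\cdot A^{n-2}\cdot E_i)^{1/(n-2)}$ is concave on nef classes. Hence $(h(E_i)(\om\cdot A^{n-2}\cdot E_i))^{1/m}$ is a nonnegative concave function of the splitting. Averaging with the weights from Lemma~\ref{lem:minimax} proves the claim, at the cost of a factor $2^m$.

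Now let $Y$ dominate $Y_1$, and let $D$ be as in the statement. The trace of $D_+$ on $Y_1$ is $(D_{Y_1})_+$, and $D_{Y_1}+2\om$ is movable. If $D(E_i)\le0$, then $(D_{Y_1})_+\cdot T_l\cdot E_i\ge0$ by~\eqref{equ:pos}. If $D(E_i)>0$, then~\eqref{equ:pos} gives
\[
(D_{Y_1})_+\cdot T_l\cdot E_i\ge D_{Y_1}\cdot T_l\cdot E_i\ge-2\,\om\cdot T_l\cdot E_i.
\]
It follows that
\[
-D_+\cdot\sum_lF_l\cdot T_l\le2\sum_{D(E_i)>0}\nu_i.
\]
We also have $D_+\cdot\om\cdot T_l\le\|D_+\|$. Finally, $D_++2\om$ is movable and bounded by $3\om$, so $|D_+\cdot\rho|\le5\|\rho\|_*\le\eta$. Adding these estimates and using~\eqref{equ:dom} completes the proof.
\end{proof}

\section{The stability estimate}\label{sec:upper}
In this section we prove the upper bound in Theorem~A.

\subsection{Reductions}
By Theorem~\ref{thm:known}~(i) and~(ii), it is enough to treat distinct ample classes $\a,\b$ on a model $Y_0$, and we may assume that $\d:=\de_\infty(\a^m,\b^m)$ is smaller than any given constant $c$. After rescaling, the ample class $\om:=\a+\b$ has $\om^n=1$. Set
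\[
u:=\a-\b,\qquad d:=\|u\|,\qquad\mu:=\om^m,\qquad\tau:=\a^m-\b^m.
\]
Then $\de_\infty(\a,\b)=\log\frac{1+d}{1-d}$, so $d$ may also be assumed small. We must show that
\begin{equation}\label{equ:goal}
d^m\le C\d\log(e/\d).
\end{equation}

If $A\preceq\om$ is nef, then $A\cdot\a^m$ and $A\cdot\b^m$ lie in $[0,1]$ and agree up to a factor $e^\d$. Thus $\|\tau\|_*\le\d$. We also have
\begin{equation}\label{equ:energy}
|u\cdot\mu|+|u^2\cdot\om^{n-2}|\le C\d.
\end{equation}
Indeed, the sequence $l_j:=\log(\a^j\cdot\b^{n-j})\le0$ is concave, and satisfies $|l_n-l_1|\le\d$ and $|l_{n-1}-l_0|\le\d$. Its first and last increments differ by at most $2\d$, so all its increments lie in $[-3\d,3\d]$. Hence $|u\cdot\a^j\cdot\b^{m-j}|\le3\d$ for $0\le j\le m$, and~\eqref{equ:energy} follows.

\subsection{A good representative}
We first represent $u$ by a divisor whose positive part has small degree.

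\begin{lem}\label{lem:L1}
For $0<\theta\le1/2$, there are divisors $D\equiv u$ and $N\ge D_+$ on $Y_0$ such that
\[
N\cdot\mu+\theta\|N\|\le C(\theta d+\theta^{-n}\sqrt\d).
\]
\end{lem}
\begin{proof}
For a class $v$ on $Y_0$, set
\[
\pi(v):=\inf\{\xi\cdot\mu+\theta\|\xi\|\mid\xi\succeq0,\ \xi\succeq v\},
\]
where $\xi$ ranges over classes on $Y_0$. Adding a small multiple of $\om$ to $\xi$ makes both $\xi$ and $\xi-v$ big. So it suffices to bound $\pi(u)$.

As $\pi$ is sublinear, there is a curve class $\mu'$ on $Y_0$ with $u\cdot\mu'=\pi(u)$ and $v\cdot\mu'\le\pi(v)$ for all $v$. In particular,
\begin{equation}\label{equ:muprime}
0\le v\cdot\mu'\le v\cdot\mu+\theta\|v\|\qquad\text{for }v\succeq0,
\end{equation}
and $\om\cdot\mu'\le2$. Put $\e:=\theta^n$. Let $L$ minimize $L\cdot(\mu+\e\mu')$ among classes on $Y_0$ with $\vol(L)\ge1$, and let $b$ be the minimum, which exists since $\om$ is ample. Then $\vol(L)=1$, and (V2) gives
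\[
\mu+\e\mu'=b\langle L^m\rangle,\qquad 1\le L\cdot\mu\le b\le1+\e\,\om\cdot\mu'.
\]
Theorem~\ref{thm:known}~(iii), applied to $\om$ and a Fujita approximation of $L$, shows that $\om-L\preceq C\theta\om$. Therefore
\begin{equation}\label{equ:degL}
L\cdot\mu-1\le\e(\om-L)\cdot\mu'\le C\e\theta.
\end{equation}

For a prime divisor $E\subset Y_0$, set $y_E:=(\mu'\cdot E)/(\mu\cdot E)\ge0$. By (V3), \eqref{equ:pos} and the Khovanskii--Teissier inequality on $E$,
\begin{equation}\label{equ:mixed}
b^{1/m}L\cdot\om^{n-2}\cdot E\ge(b\langle L^m\rangle\cdot E)^{1/m}(\mu\cdot E)^{1-1/m}=(1+\e y_E)^{1/m}\,\mu\cdot E.
\end{equation}
Consider the curve class
\[
\rho:=b^{1/m}L\cdot\om^{n-2}-\mu-\frac\e m\mu'.
\]
By~\eqref{equ:mixed}, we have $\rho\cdot E\ge-\e^2\mu\cdot E$ if $y_E\le2$, and
$\rho\cdot E\ge-\frac\e m\mu'\cdot E\ge-\e(\mu'-\mu)\cdot E$ if $y_E>2$. Split an effective divisor $G$ according to these two cases, and apply~\eqref{equ:muprime} to the second part. We obtain $\rho\cdot G\ge-2\e\theta\|G\|$.

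On the other hand, $b^{1/m}\le1+\frac\e m\om\cdot\mu'$, so~\eqref{equ:degL} gives $\rho\cdot\om\le b^{1/m}(L\cdot\mu-1)\le C\e\theta$. Taking $G\equiv u+2d\om$, we find $\rho\cdot u\ge-C\e\theta d$. In other words,
\begin{equation}\label{equ:piu}
\frac\e m\pi(u)\le b^{1/m}u\cdot L\cdot\om^{n-2}-u\cdot\mu+C\e\theta d.
\end{equation}
Since $L$ is big, \eqref{equ:mixed} also gives $L^2\cdot\om^{n-2}\ge0$. By the Hodge index theorem and~\eqref{equ:energy},
\[
\bigl(u\cdot L\cdot\om^{n-2}-(u\cdot\mu)(L\cdot\mu)\bigr)^2\le\bigl((u\cdot\mu)^2-u^2\cdot\om^{n-2}\bigr)\bigl((L\cdot\mu)^2-L^2\cdot\om^{n-2}\bigr)\le C\d.
\]
So the right side of~\eqref{equ:piu} is at most $C\sqrt\d+C\e\theta d$, as required.
\end{proof}

Set $a:=8^{-n}d/24$.

\begin{lem}\label{lem:rep}
There are constants $C_1,\kappa>0$ depending only on $n$ with the following property. If $\d\le\kappa d^2$, then there exist a divisor $D\equiv u$, an effective divisor $h_0\equiv\om$ with $D\le C_1d\,h_0$, and a splitting $(A,h)$ such that
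\[
A\cdot\om^{n-2}\cdot E\ge2^{n+3}\,\mu\cdot E
\]
for every prime divisor $E$ over $X$ with $D(E)>a\,h(E)$.
\end{lem}
\begin{proof}
Put $M:=2n\,2^{(n+3)m}$. Choose $\theta$ small, and then $\kappa:=\theta^{2n+2}$. Lemma~\ref{lem:L1} provides $D$ and $N$ with $M\,N\cdot\mu\le a/2$ and $\|N\|<C_1d$. The class $C_1d\,\om-N$ is big, so there is an effective $h_0\equiv\om$ with $N\le C_1d\,h_0$.

Maximize $\vol(\om-x)+M\,x\cdot\mu$ over divisors $x$ on $Y_0$ with $0\le x\le N/a$, and put $L:=\om-x$ at the maximum. Comparison with $x=0$ gives $\vol(L)\ge1/2$. By (V2), we have $n\langle L^m\rangle\cdot E\ge M\mu\cdot E>0$ for each of the finitely many $E\subset Y_0$ with $a\,x(E)<N(E)$. By (V3), there is a splitting $(A,h)=(A_Z,x+Z)$ such that $A^m\cdot E\ge2^{(n+3)m}\mu\cdot E$ for these $E$. The Khovanskii--Teissier inequality on $E$ now proves the assertion for prime divisors on $Y_0$. For all other $E$ we have $\mu\cdot E=0$.
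\end{proof}

\subsection{Truncations}
\begin{proof}[Proof of the upper bound in Theorem~A]
Since $d\le1$ and $m\ge2$, the estimate~\eqref{equ:goal} holds if $\d>\kappa d^2$. So assume $\d\le\kappa d^2$. We may also assume $4C_1d\le1$. We choose three splittings.
\begin{itemize}
\item By Lemma~\ref{lem:select}~(ii), after exchanging $\a$ and $\b$ if needed, there is a splitting $(A_1,h_1)$ with $u\cdot A_1^m\ge24a$.
\item Let $D$, $h_0$ and $(A_2,h_2)$ be given by Lemma~\ref{lem:rep}.
\item Let $(A_3,h_3)$ be given by Proposition~\ref{prop:dom}, for $\tau$ and $\eta:=\d d$.
\end{itemize}
Set
\[
\g:=A_1+A_2+A_3,\qquad h:=h_0+h_1+h_2+h_3\equiv4\om-\g.
\]
Fix a model $Y$ on which all these objects are determined, and to which Proposition~\ref{prop:dom} applies. For $a\le s\le3a$, define divisors on $Y$ by
\[
D_s:=D-sh,\qquad N_s:=(D_s)_+,\qquad H_s:=\sum_{N_s(E)>0}h(E)E.
\]
As $N_s\le C_1d\,h_0$, we have $\|N_s\|\le C_1d$ and $N_s\le C_1d\,H_s\le H_s/4$. Moreover, the class
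\begin{equation}\label{equ:nef}
D_s+2\om-s\g\equiv2\a+(1-4s)\om
\end{equation}
is nef. Put
\[
\Phi(s):=N_s\cdot\g\cdot\om^{n-2},\qquad V(s):=H_s\cdot\g\cdot\om^{n-2}.
\]
Both functions are nonnegative and decreasing. The function $\Phi$ is continuous and piecewise affine, with right derivative $-V$, and $\Phi(a)\le Cd$.

\smallskip\noindent\emph{Step 1: a comparison principle.}
Let $T$ be a product of $n-2$ nef classes on $Y$. Apply~\eqref{equ:pos} to the pair $H_s$, $N_s-D_s$, and then to the pair $h-H_s$, $N_s$. This gives
\[
H_s\cdot D_s\cdot T\le H_s\cdot N_s\cdot T\le h\cdot N_s\cdot T\le4\,\om\cdot N_s\cdot T\le H_s\cdot\om\cdot T.
\]
In view of~\eqref{equ:nef}, we get $s\,H_s\cdot\g\cdot T\le3H_s\cdot\om\cdot T$. By iteration,
\begin{equation}\label{equ:comp}
H_s\cdot\g^j\cdot\om^{m-j}\le Cd^{1-j}V(s),\qquad1\le j\le m.
\end{equation}

\smallskip\noindent\emph{Step 2: a lower bound for $-N_s\cdot\tau$.}
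Write $\tau=u\cdot\Omega$, where $\Omega:=\sum_{j=0}^{n-2}\a^j\cdot\b^{n-2-j}$. Both $\om^{n-2}-\Omega$ and $2^n\Omega-\om^{n-2}$ are nonnegative combinations of products of nef classes. If $E$ is a component of $N_s$, then $D(E)>a\,h_2(E)$, so Lemma~\ref{lem:rep} gives
\begin{equation}\label{equ:super}
-h\cdot\Omega\cdot E\ge2^{-n}\g\cdot\om^{n-2}\cdot E-4\,\mu\cdot E\ge2^{-n-1}\g\cdot\om^{n-2}\cdot E\ge0.
\end{equation}
We now argue as in the proof of Zariski's lemma. Write $N_s=\sum_Ef_Eh(E)E$, where $E$ runs over the components of $h$. Using~\eqref{equ:pos} and $2f_Ef_{E'}\le f_E^2+f_{E'}^2$, we get
\[
N_s\cdot D_s\cdot\Omega\le N_s^2\cdot\Omega\le\sum_Ef_E^2\,h(E)(h\cdot\Omega\cdot E)\le0.
\]
Since $u\equiv D_s+sh$, another application of~\eqref{equ:super} yields
\begin{equation}\label{equ:lower}
-N_s\cdot\tau\ge-s\,N_s\cdot h\cdot\Omega\ge2^{-n-1}a\,\Phi(s).
\end{equation}

\smallskip\noindent\emph{Step 3: exponential decay.}
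By~\eqref{equ:nef}, Proposition~\ref{prop:dom} applies to $D_s$. Together with~\eqref{equ:comp} for $j=n-2$, it gives
\[
-N_s\cdot\tau\le C\d\,H_s\cdot\g^{n-2}\cdot\om+C\d d\le C\d\,d^{3-n}V(s)+C\d d.
\]
Comparing with~\eqref{equ:lower}, we obtain
\[
\Phi(s)-C_2\d\le C_2\d\,d^{2-n}V(s)
\]
for a constant $C_2$ depending only on $n$. As $V=-\Phi'$, integration over $[a,2a]$ gives
\begin{equation}\label{equ:decay}
\Phi(2a)\le C\d+Cd\,e^{-c\,d^m/\d}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
By the choice of $A_1$,
\[
24a\le D_{3a}\cdot A_1^m+3a\,h\cdot A_1^m\le C_1d\,H_{3a}\cdot\g^m+12a.
\]
Thus $H_{3a}\cdot\g^m\ge c$, and~\eqref{equ:comp} for $j=m$ shows that
\[
\Phi(2a)\ge aV(3a)\ge c\,d^m.
\]
By~\eqref{equ:decay}, either $d^m\le C\d$, or else $d^m\ge\d$ and $e^{c\,d^m/\d}\le Cd^{1-m}\le C/\d$. In both cases~\eqref{equ:goal} holds.
\end{proof}

\section{Sharpness}\label{sec:lower}
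In this section we prove the lower bound in Theorem~A. We first take $X=\A^n$, with coordinates $t,z_1,\dots,z_m$. Let $K\ge2$ be an integer depending only on $n$, to be fixed in Lemma~\ref{lem:barrier}, and let $J\ge K$ be a large integer.

We now view divisors as functions on the set of all prime divisors over $X$, and take maxima pointwise. Write $\log|f|:=-\operatorname{div}(f)$. A finite maximum of principal $\Q$-divisors is then a nef divisor on some model.

\subsection{Two systems of coordinates}
Set
\[
y_0:=-J\log|t|,\qquad y_i:=\log|z_i|,\qquad p:=y_0+\tfrac J2(y_0-y_1),\qquad q:=y_0-y_2,
\]
and
\[
G(s):=\frac1J\sum_{j=1}^J(y_0-2^js)_+.
\]
Thus $G(p)$ and $G(q)$ are nef toric divisors. Consider the H\'enon maps
\[
\mathsf H_j(x,x'):=(t^{J+j}x^2-x',\,x),
\]
and put $(\la_1,\la_2):=\mathsf H_J\circ\dots\circ\mathsf H_1(z_1,z_2)$. Then $t,\la_1,\la_2,z_3,\dots,z_m$ are again coordinates on $\A^n$. Define nef divisors
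\[
\g:=\max\{0,\log|\la_1|,\log|\la_2|\},\qquad\om:=\max\{4y_0,\g,y_3,\dots,y_m\}.
\]
The divisor $\om$ is big. We do not normalize its volume.

\begin{lem}\label{lem:henon}
\begin{itemize}
\item[(i)] We have $\g=y_1+G(p)$ wherever $y_1\ge y_0\ge\max\{y_2,0\}$.
\item[(ii)] We have $\g\le3y_0$ wherever $y_0,p,q\ge0$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a prime divisor $E$ at which $y_0\ge\max\{y_2,0\}$. Write $|\cdot|=e^{-\operatorname{ord}_E}$, and give pairs the maximum norm. The numbers $R_j:=|t|^{-J-j}$ are nondecreasing, and $|z_2|\le R_1$.

Suppose that $|x'|\le\max\{|x|,R_j\}$. If $|x|\le R_j$, then $\mathsf H_j$ preserves the norm of $(x,x')$, which is at most $R_j$. If $|x|>R_j$, then the first coordinate of $\mathsf H_j(x,x')$ has absolute value $|x|^2/R_j>|x|$. In both cases the image satisfies the same assumption with $R_{j+1}$ in place of $R_j$. Hence
\[
\max\{\log|\la_1|,\log|\la_2|\}=g(\max\{y_1,y_2\}),
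\]
where $g:=g_J\circ\dots\circ g_1$ and $g_j(s):=s+(s-(1+j/J)y_0)_+$.

Set $b_j:=(1+(2-2^{1-j})/J)y_0$. By induction, $g_j\circ\dots\circ g_1$ takes the value $(1+j/J)y_0$ at $b_j$, and has slope $2^j$ to the right of $b_j$. Therefore
\[
g(y_1)=y_1+\sum_{j=1}^J2^{j-1}(y_1-b_j)_+=y_1+G(p),
\]
which proves~(i). In~(ii) we have $\max\{y_1,y_2\}\le(1+2/J)y_0$, and the value of the increasing function $g$ at this bound is $(2+2/J)y_0$.
\end{proof}

\subsection{Two convex functions}
Identify the slice $\{y_0=1\}$ with $\R^m$, using the affine coordinates $p,q,y_3,\dots,y_m$. A prime divisor $E$ with $y_0(E)>0$ defines, after rescaling, a point $y(E)\in\R^m$. Let $\MA$ be the mixed real Monge--Amp\`ere operator, normalized so that the mass of $\MA(f)=\MA(f,\dots,f)$ at a point is the volume of the subdifferential of the convex function $f$ at that point.

Toric $\Q$-divisors $f_1,\dots,f_m$ are rational piecewise linear functions of $y_0,\dots,y_m$. Since toric intersection numbers are mixed volumes~\cite[\S5.4]{Ful}, we have
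\begin{equation}\label{equ:toric}
f_1\cdots f_m\cdot E=c_E\MA(f_1,\dots,f_m)(\{y(E)\})\qquad\text{if }y_0(E)>0.
\end{equation}
The number $c_E$ does not depend on the $f_i$. It is positive if $E$ is toric. Otherwise $E$ is exceptional over every toric model, and we take $c_E=0$.

Set
\[
\f:=G(p)+G(q)+\sum_{i=3}^m(y_i)_+,\qquad\Delta:=\{p\ge0,\ q\ge0,\ y_i\le1\text{ for }i\ge3\}\subset\R^m.
\]
We have $\f\ge0$ everywhere, and $\f\ge1$ on $\partial\Delta$. The measure $\MA(\f)$ is carried by the lines
\[
\Lambda_j:=\{p=2^{-j},\ y_3=\dots=y_m=0\},\qquad1\le j\le J,
\]
and equals $\frac{2^j}JG''(q)$ on $\Lambda_j$.

We rearrange this measure along each line. Let $G_j$ be the convex function on $\R$ that agrees with $G$ on $(-\infty,0]$ and at the nodes $2^{-l}$, where $l\in\Z$ and $j+l\in K\Z$, and is affine between consecutive nodes. For $s>0$, a telescoping sum gives $0\le G(s/2)-G(s)\le1/J$. It follows that
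\[
0\le G_j-G\le K/J,
\]
and that the mass of $G_j''$ at a node $2^{-l}$ is at most $2K2^l/J$. As $G$ is affine on $(-\infty,2^{-J}]$ and on $[1/2,\infty)$, this mass vanishes unless $1-K<l<J+K$, and $G_j-G$ has compact support in $(0,\infty)$.

For a large integer $M$, define
\[
F:=\max_{1\le j\le J}\Bigl((G_j-G)(q)-M|p-2^{-j}|-M\sum_{i=3}^m|y_i|\Bigr)_+.
\]
This rational piecewise affine function has compact support in $\{y_1>1>y_2\}$, takes values in $[0,K/J]$, and equals $(G_j-G)(q)$ on $\Lambda_j$. The measure
\[
\nu:=\MA(\f)+m!\,\MA\bigl(F,G(p),(y_3)_+,\dots,(y_m)_+\bigr)
\]
is carried by the $\Lambda_j$, and equals $\frac{2^j}JG_j''(q)$ on $\Lambda_j$. In particular, $\nu\ge0$.

The point of the rearrangement is that $\nu$ is dominated by the Monge--Amp\`ere measure of a function of small oscillation on $\Delta$.

\begin{lem}\label{lem:barrier}
If $K$ is large enough in terms of $n$, then there is a rational piecewise affine convex function $\psi$ on $\R^m$ such that $\frac12\le\psi\le\frac34$ on $\Delta$ and $\MA(\psi)\ge2\nu$. Moreover, $\MA(\psi)$ has an atom at the point $o:=\{y_1=\dots=y_m=0\}$.
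\end{lem}
\begin{proof}
Let $r$ range over the multiples of $K$ in $[0,2J+K)$; there are at most $4J/K$ of them. Set $\eta:=1/(16m)$ and
\[
\chi_r:=\max_{0\le i\le J}(3-2^{i+1}p-2^{r-i}q)_+,\qquad
\psi:=\frac12+\frac K{96J}\sum_r\chi_r+\eta\sum_{i=1}^m(y_i)_+.
\]
On $\Delta$ we have $\chi_r\le3$ and $y_i\le2$, which gives the bounds on $\psi$. The last sum produces the atom at $o$.

Each atom of $\nu$ is located at a point $(2^{-j},2^{j-r},0,\dots,0)$, with $1\le j\le J$ and $r$ as above, and has mass at most $2K2^r/J^2$. At this point $\chi_r$ vanishes, as do its affine pieces of index $j-1$ and $j$. Its subdifferential in the variables $p,q$ thus contains the triangle with vertices $0$, $-(2^{j+1},2^{r-j})$ and $-(2^j,2^{r-j+1})$, which has area $\frac32\,2^r$. So the mass of $\MA(\psi)$ at this point is at least
\[
\tfrac32\,2^r\Bigl(\frac K{96J}\Bigr)^2\eta^{m-2}.
\]
This exceeds $4K2^r/J^2$ when $K$ is large.
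\end{proof}

Let $N:=(\psi-\f)_+$ on $\Delta$, and $N:=0$ on $\R^m\setminus\Delta$. Then $0\le N\le1$, and $N(o)\ge1/2$ because $\f(o)=0$. Since $\psi<\f$ on $\partial\Delta$, the function $\f+N$ is convex.

Extend $F$ and $N$ by homogeneity to $\{y_0>0\}$, and by zero to $\{y_0\le0\}$. Then $\f+N$ remains convex and piecewise linear on $\R^{m+1}$. Indeed, any affine piece of $\f+N$ on $\R^m$ has the form $\ell+s$, where $s\ge0$ and $\ell$ is a supporting function of $\f$, hence a convex combination of affine pieces of $\f$. Its homogeneous extension is therefore at most $\f$ on $\{y_0\le0\}$. Thus $F$ and $N$ are effective toric divisors, $\f+N$ is nef, and
\[
F\le\frac KJ\,\om,\qquad N\le\om.
\]

\subsection{The extremal classes}
Set $\e:=8^{-J}$ and
\[
\a:=\om+\e\f,\qquad\a':=\a+\e N,\qquad\tau:=m!\,\e^mF\cdot G(p)\cdot(y_3)_+\cdots(y_m)_+,\qquad\mu:=\a^m+\tau.
\]
The classes $\a$ and $\a'$ are big and nef. Let $E_0$ be the prime divisor $\{t=0\}\subset\A^n$, so that $y_0(E_0)=J$ and $y(E_0)=o$.

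\begin{lem}\label{lem:mu}
\begin{itemize}
\item[(i)] We have $\mu\in\BBPF_1(X)$ and $\de_\infty(\a^m,\mu)\le C\e^m/J$.
\item[(ii)] We have $\a'^m\cdot E\ge2\mu\cdot E$ whenever $N(E)>0$. Further, $\a'^m\cdot E_0>0$.
\end{itemize}
\end{lem}
\begin{proof}
Work on a high model on which $t$, $t^Jz_1$ and $t^Jz_2$ define morphisms to $\P^1$. Every component of $F$ satisfies $y_1>y_0>\max\{y_2,0\}$. Any prime divisor meeting such a component satisfies the corresponding weak inequalities. By Lemma~\ref{lem:henon}~(i), the supports of $F$ and $\g-y_1-G(p)$ are therefore disjoint. As $y_1$ is principal, we get
\[
\tau=m!\,\e^mF\cdot\g\cdot(y_3)_+\cdots(y_m)_+.
\]
Now $0\le F\le\frac KJ\om$, while $\g$ and the $(y_i)_+$ are nef and bounded by $\om\le\a$. Hence
\[
0\preceq\tau\preceq m!\,\frac{K\e^m}J\,\a^m.
\]
To finish~(i), it remains to show that $\mu$ is base point free; it is then big, since $\mu\succeq\a^m$. The toric curve class $\e^m\f^m+\tau$ is nonnegative on every toric prime divisor $E$. For $y_0(E)>0$ this follows from~\eqref{equ:toric} and $\nu\ge0$. For $y_0(E)\le0$ we have $\tau\cdot E=0$, as $F$ vanishes near the ray of $E$. Toric prime divisors generate the pseudoeffective cone of a toric model, so $\e^m\f^m+\tau$ is base point free. So is $\a^m-\e^m\f^m$, being a sum of products of nef classes.

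For~(ii), suppose $N(E)>0$. Then $y_0(E)>0$, the point $y(E)$ lies in $\Delta$, and $\f+N=\psi$ near $y(E)$. By Lemma~\ref{lem:henon}~(ii), the map $[1:t^{-4J}:\la_1:\la_2:z_3:\dots:z_m]$ defining $\om$ contracts $E$ to a point. Thus $\om|_E\equiv0$, and~\eqref{equ:toric} gives
\[
\a'^m\cdot E=c_E\,\e^m\MA(\psi)(\{y(E)\}),\qquad\mu\cdot E=c_E\,\e^m\nu(\{y(E)\}).
\]
Both assertions now follow from Lemma~\ref{lem:barrier}.
\end{proof}

By Theorem~\ref{thm:known}~(i), there is a unique $\b\in\BBPF_{n-1}(X)$ with $\b^m=\mu$. We use $\a'$ as a barrier to bound its distance from $\a$.

\begin{prop}\label{prop:far}
If $J$ is large enough in terms of $n$, then $\de_\infty(\a,\b)\ge c\,\e$.
\end{prop}
\begin{proof}
Suppose $\de_\infty(\a,\b)<\kappa\le\e$. It suffices to prove that $\kappa\ge c\,\e$. Let $Y$ be a model that contains $E_0$ and on which all the divisors above are determined. Put $L:=e^\kappa\b_Y$. The class $L-\a$ is big, so it is represented by an effective divisor $R$ on $Y$, and
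\begin{equation}\label{equ:R}
R\preceq(e^{2\kappa}-1)\a.
\end{equation}

We claim that $R(E_0)\ge\e N(E_0)$. Let $N'$ be the coefficientwise positive part of $\e N-R$ on $Y$, and set
\[
v(s):=\vol(L+sN')^{1/n},\qquad b:=(\b^n)^{1/n}.
\]
Approximate $\b$ by nef classes $B$ on higher models, as in Theorem~\ref{thm:known}~(ii). We have $B\preceq B_Y$ by the negativity lemma, and $B_Y\cdot\mu=B\cdot\b^m$ since $\mu$ is determined on $Y$. In the limit, this gives $v(0)\ge e^\kappa b$ and $L\cdot\mu=e^\kappa b^n$. The Khovanskii--Teissier inequality, applied to $\b$ and the Fujita approximations of $L+N'$, gives
\[
v(1)\le b^{-m}(L+N')\cdot\mu=e^\kappa b+b^{-m}N'\cdot\mu.
\]
Since $N'\preceq\e\om\preceq\e L$, it follows that $v(1)\le e^{2\e}b$. By (V2), we also have
\[
v(1)^{-m}N'\cdot\langle(L+N')^m\rangle=v'(1)\le v(1)-v(0)\le b^{-m}N'\cdot\mu.
\]
The class $L+N'-\a'$ is represented by $R+N'-\e N$, which is effective and has no component in common with $N'$. Using (V3) and Lemma~\ref{lem:mu}~(ii), we conclude that
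\[
N'\cdot\a'^m\le N'\cdot\langle(L+N')^m\rangle\le e^{2m\e}N'\cdot\mu\le\tfrac12e^{2m\e}N'\cdot\a'^m.
\]
For large $J$ this forces $N'\cdot\a'^m=0$. As $\a'^m\cdot E_0>0$, we get $N'(E_0)=0$. This proves the claim, and hence $R(E_0)\ge\e J/2$.

Let $\ell\subset Y$ be the strict transform of a general line on which $\la_1,\la_2,z_3,\dots,z_m$ are constant. It meets $E_0$ and is not contained in $R$, so $R\cdot\ell\ge\e J/2$. We have $\om\cdot\ell=4J$. Since $\mathsf H_j^{-1}(x,x')=(x',t^{J+j}x'^2-x)$, the functions $z_1,z_2$ restrict on $\ell$ to polynomials in $t$ of degree at most $2J\,2^J$. Hence $\f\cdot\ell\le CJ^24^J$, and so $\a\cdot\ell\le CJ$. As $\ell$ moves in a covering family, \eqref{equ:R} now gives $\e J/2\le C\kappa J$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~A]
By Lemma~\ref{lem:mu}, Proposition~\ref{prop:far} and Theorem~\ref{thm:known}, for every large $J$ there are big and nef classes $\a,\b$ on a model $Y$ of $\A^n$ such that
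\begin{equation}\label{equ:pair}
\de_\infty(\a^m,\b^m)\le C\,8^{-mJ}/J,\qquad\de_\infty(\a,\b)\ge c\,8^{-J}.
\end{equation}

Now let $X$ be any variety of dimension $n$. Choose a transcendence basis of $k(X)$. Every sufficiently high model $Y'$ of $X$ then admits a generically finite morphism $f\colon Y'\to Y$. A class on $Y$ is pseudoeffective iff its pullback is, so $\de_\infty(f^*\a,f^*\b)=\de_\infty(\a,\b)$. If $\xi$ is nef on $Y'$, then $f_*\xi$ is movable, and hence a limit of traces of nef classes. The projection formula therefore gives
\[
\de_\infty((f^*\a)^m,(f^*\b)^m)\le\de_\infty(\a^m,\b^m).
\]
So pairs satisfying~\eqref{equ:pair} exist on $X$, with the same constants.

Given a small $\d>0$, let $J$ be the least integer with $C\,8^{-mJ}/J\le\d$. Then $J\ge c\log(e/\d)$ and $8^{-mJ}\ge c\,\d J$. Thus
\[
\varpi_X(\d)\ge c\,8^{-J}\ge c\,(\d\log(e/\d))^{1/m}.
\]
Since $\varpi_X$ is increasing, the bound extends to all $\d\in(0,1]$.
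\end{proof}

\end{document}
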